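\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{set}[thm]{Setting}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{cons}[thm]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\mbP}{\mathbb P}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbR}{\mathbb R}
\newcommand{\mbS}{\mathbb S}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\II}{\mathrm{II}}

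\begin{document}

\title[Non-K\"ahler limits of Hermitian symmetric spaces]{Rigidity of Hermitian symmetric spaces under deformations without null rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that an irreducible compact Hermitian symmetric space cannot jump in a smooth family of compact complex manifolds, even if the central fiber is not assumed to be K\"ahler. We consider the Grassmannians $\Gr(k,2k)$, the spinor varieties and the two exceptional spaces. We prove that every smooth limit of one of these spaces is covered by standard rational curves of degree one, and that the limit is biholomorphic to the given space unless it contains a rational curve homologous to zero. Thus for these spaces the K\"ahler hypothesis in the rigidity theorem of Hwang and Mok can be replaced by the absence of such curves. Nothing is assumed about curves of negative degree. We control them by the second Chern character, which takes the place of a polarization in bend-and-break. We do not decide whether rational curves homologous to zero can occur.
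\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a compact complex manifold. A \emph{smooth limit} of $S$ is the central fiber $X_0$ of a proper holomorphic submersion $\pi:\mcX\to\Delta$ onto a disc, all of whose other fibers are biholomorphic to $S$. Kodaira and Spencer \cite{KS58} asked whether $\mbP^n$ is its only smooth limit, and the same is conjectured for every irreducible Hermitian symmetric space of compact type. Two cases are classical.

\begin{thm}[\cite{Siu89}, \cite{Hw95}]
If $S$ is a projective space, or a smooth quadric of dimension at least three, then every smooth limit of $S$ is biholomorphic to $S$.
\end{thm}

For the remaining spaces the basic result is due to Hwang and Mok.

\begin{thm}[\cite{HM98}]\label{thm.HM}
Let $S$ be an irreducible Hermitian symmetric space of compact type. Every smooth limit of $S$ which is K\"ahler is biholomorphic to $S$.
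\end{thm}

Siu \cite{Siu22} has announced in a lecture a treatment of the open cases by jets of high order. We know of no published account of it.

A smooth limit $X_0$ of $S$ is a Moishezon manifold with $H_2(X_0,\mbZ)=\mbZ$, so every curve in it has a degree, normalized so that lines of $S$ have degree one. If $X_0$ is K\"ahler, all curves have positive degree. Then lines cannot break in the limit, and this is the starting point of \cite{HM98}. In general one has to face curves of negative degree and curves of degree zero. We call an irreducible rational curve \emph{null} if it has degree zero, that is, if it is homologous to zero. Our main result shows that for the following spaces only null rational curves matter.

\begin{thm}\label{thm.main}
Let $S$ be a Grassmannian $\Gr(k,2k)$ with $k\geq 3$, a spinor variety $\mbS_m=D_m/P_m$ with $m\geq 5$, the Cayley plane $E_6/P_1$, or the Freudenthal variety $E_7/P_7$. A smooth limit of $S$ is biholomorphic to $S$ if and only if it contains no null rational curve.
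\end{thm}

This extends Theorem \ref{thm.HM} for these spaces, but it falls short of the conjecture, because we have not been able to exclude null rational curves. Nor does the method cover the other Grassmannians, for which the relation \eqref{eqn.ch2} below fails in general, or the Lagrangian Grassmannians, which contain no planes.

The first part of the proof needs no hypothesis on the limit. A map $f:\mbP^1\to X_0$ is a \emph{standard line} if it has degree one and $f^*TX_0\cong\mcO(2)\oplus\mcO(1)^p\oplus\mcO^{n-p-1}$ for some $p$.

\begin{thm}\label{thm.lines}
Let $X_0$ be any smooth limit of one of the spaces in Theorem \ref{thm.main}. Then there is a standard line through a general point of $X_0$.
\end{thm}

Planes are controlled in the same generality.

\begin{prop}\label{prop.plane}
Let $X_0$ be as in Theorem \ref{thm.lines}, and let $f:\mbP^2\dashrightarrow X_0$ be a meromorphic map which is holomorphic near a line $\ell$. Suppose that $f|_\ell$ is a standard line and that $f$ is an immersion at some point of $\ell$. Then in a resolution of $f$ by point blow-ups every exceptional curve has degree zero.
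\end{prop}

Let us describe the argument. For the spaces in Theorem \ref{thm.main} there are integers $\iota$ and $\delta$ such that
\begin{equation}\label{eqn.ch2}
c_1(TS)=\iota h,\qquad 2\ch_2(TS)=\delta h^2,
\end{equation}
where $h$ is the hyperplane class. These identities are topological, so they hold on $X_0$. Pulled back to a ruled surface, they give an inequality for a quadratic form on the set of splitting types. The form is positive definite, so an exceptional curve of negative degree costs as much as one of positive degree. Theorem \ref{thm.lines} and Proposition \ref{prop.plane} follow from this inequality, which replaces the ample divisor in Mori's bend-and-break \cite{Mor79}. On projective manifolds, the second Chern character has been applied to families of rational curves by de Jong and Starr \cite{dJS07} and by Araujo and Castravet \cite{AC12}.

When there are no null rational curves, Proposition \ref{prop.plane} implies that the linear subspaces of $X_t$ containing a deformation of a standard line do not break as $t\to 0$. The two families of maximal linear subspaces of a maximal quadric in $S$ have different homology classes, so they cannot have a common limit. This constrains the second fundamental form of the variety of tangents to standard lines. We finish with the integrability argument of Hwang and Mok \cite{HM98}.

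We work throughout in the following setting.

\begin{set}\label{set.main}
The variety $S$ is as in Theorem \ref{thm.main}, $n=\dim S$, and $\pi:\mcX\to\Delta$ is a proper holomorphic submersion with fibers $X_t\cong S$ for $t\neq0$. We shrink $\Delta$ and make base changes $t\mapsto t^N$ without further mention, as neither affects $X_0$.
\end{set}

Section \ref{sec.geometry} contains the projective geometry and the elementary inequalities that we need. In Section \ref{sec.curves} we prove Proposition \ref{prop.plane} and Theorem \ref{thm.lines}. Theorem \ref{thm.main} is proved in Section \ref{sec.rigidity}.

\section{Geometry of Hermitian symmetric spaces}\label{sec.geometry}

\subsection{Lines and quadrics}

Write $S=G/P\subset\mbP(V)$ for the minimal embedding. The group $G$ is simply laced and $V$ is minuscule. Let $Z\subset\mbP(T_xS)$ be the variety of lines through a point $x\in S$, and let $Y$ be the variety of lines of $Z$ through a point of $Z$. Then $p:=\dim Z=\iota-2$, and the data are as follows.
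\begin{equation}\label{eqn.table}
\begin{array}{|c|c|c|c|c|c|}
\hline
S&n&\iota&\delta&Z&Y\\ \hline
\Gr(k,2k)&k^2&2k&2&\mbP^{k-1}\times\mbP^{k-1}&\mbP^{k-2}\sqcup\mbP^{k-2}\\ \hline
\mbS_m&m(m-1)/2&2m-2&4&\Gr(2,m)&\mbP^1\times\mbP^{m-3}\\ \hline
E_6/P_1&16&12&6&\mbS_5&\Gr(2,5)\\ \hline
E_7/P_7&27&18&8&E_6/P_1&\mbS_5\\ \hline
\end{array}
\end{equation}
For $\Gr(k,2k)$, the relation \eqref{eqn.ch2} follows by writing $TS$ as a tensor product of the tautological bundles. In the other cases $b_4(S)=1$, and $\delta$ is determined by \cite[Proposition 1.3]{AC12}, which shows that $Z$ has index $(\delta+p)/2$.

\begin{defi}
A \emph{rank two space of type} $\nu=0,2,4,6,8$ is, respectively, a variety
\[
\mbP^i\sqcup\mbP^j\subset\mbP^{i+j+1},\quad \mbP^i\times\mbP^j,\quad \Gr(2,m),\quad \mbS_5,\quad E_6/P_1,
\]
the last four in their minimal embeddings. Its \emph{distinguished quadrics} are the following smooth quadrics of dimension $\nu$: pairs of points with one point in each component, products of two lines, sub-Grassmannians $\Gr(2,4)$, and the quadrics $Q^6\subset\mbS_5$ and $Q^8\subset E_6/P_1$.
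\end{defi}

Thus $Z$ has type $\delta$ and $Y$ has type $\delta-2$. A hat will denote an affine cone. The next lemma is classical, see \cite{Zak93} and \cite{LM03}. It holds over any algebraically closed field of characteristic zero.

\begin{lem}\label{lem.classical}
Let $M\subset\mbP(W)$ be a rank two space of type $\nu\geq2$.
\begin{enumerate}
\item Any two points of $M$ lie on a distinguished quadric. It is unique if no line of $M$ contains both points.
\item Let $0\neq w\in\widehat M$, and let $B$ be any complement to $\langle w\rangle$ in $T_w\widehat M$. The lines through $[w]$ form a rank two space $M_w\subset\mbP(B)$ of type $\nu-2$. There is a decomposition $W=\langle w\rangle\oplus B\oplus N$ such that $M$ is the closure of
\[
\{[w+u+\II(u,u)]\mid u\in B\},
\]
where $\II:\Sym^2B\to N$ identifies $N^*$ with the space of quadrics containing $M_w$.
\item The distinguished quadrics through $[w]$ are obtained by restricting $u$ to the span $B'$ of a distinguished quadric of $M_w$. On $B'$ we have $\II(u,u)=q(u)c$, where $q$ is an equation of that quadric and $0\neq c\in N$.
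\item If $M$ is $\mbP^1\times\mbP^j$, $\Gr(2,5)$ or $\mbS_5$, the spans of the distinguished quadrics cover $\mbP(W)$.
\end{enumerate}
\end{lem}

In particular the secant variety of $Y$ fills its ambient space. The linear subspaces of $S$ which properly contain a given line correspond to the linear subspaces of $Y$, and the dimensions differ by two.

\begin{lem}\label{lem.classes}
Two maximal linear subspaces of opposite families in a distinguished quadric of $Y$ correspond to linear subspaces of $S$ which are not homologous.
\end{lem}

\begin{proof}
The distinguished quadric is the variety of planes through the given line in a quadric $Q^{\delta+2}\subset S$. Up to translation, $Q^{\delta+2}$ is the Schubert variety attached to the Dynkin subdiagram of type $D_{\delta/2+2}$ through the marked node, where $D_3=A_3$. Our two subspaces are maximal linear subspaces of opposite families in $Q^{\delta+2}$. Hence they are translates of two different Schubert varieties of $S$.
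\end{proof}

By a \emph{root vector} we mean a root vector of the Lie algebra $\mathfrak g$ of $G$ for some maximal torus. It acts on $V$ with square zero. The following lemma also holds over any algebraically closed field of characteristic zero.

\begin{lem}\label{lem.root}
Let $v_1,v_2\in\widehat S$ be nonzero, and let $v\in V\setminus\langle v_1,v_2\rangle$. Then there is a root vector $\xi$ with $\xi v_1=\xi v_2=0$ and $\xi v\neq0$.
\end{lem}

\begin{proof}
Choose a maximal torus for which $v_1,v_2$ are weight vectors, of weights $\mu_1,\mu_2$. Normalize the roots to have square length two, so that $(\mu,\alpha)\in\{-1,0,1\}$ for each weight $\mu$ and each root $\alpha$. The root vector of $\alpha$ kills the weight space of $\mu$ exactly when $(\mu,\alpha)\geq0$. The common kernel of the root vectors of this torus that kill $v_1$ and $v_2$ is a sum of weight spaces. So it suffices to find, for each weight $\mu\neq\mu_1,\mu_2$, a root $\alpha$ in
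$\Psi:=\{\alpha\mid(\mu,\alpha)=-1\}$
with $(\mu_i,\alpha)\geq0$ for $i=1,2$.

The difference $\mu_i-\mu$ is a sum of elements of $\Psi$, and $(\mu_i,\mu_i-\mu)>0$. Hence some $\alpha_i\in\Psi$ has $(\mu_i,\alpha_i)=1$. The elements of $\Psi$ index the torus fixed points of the variety $Z$ at the point of weight $\mu$. By Lemma \ref{lem.classical}(1), the points $\alpha_1$ and $\alpha_2$ are equal, or lie on a line, or lie on a torus invariant smooth quadric of dimension at least two. In each case there is $\alpha\in\Psi$ such that both differences $\alpha-\alpha_i$ are roots or zero. Then $(\mu_i,\alpha)\geq(\mu_i,\alpha_i)-1=0$.
\end{proof}

\subsection{Characterization of standard lattices}

\begin{nota}
Let $K$ be the field of convergent Puiseux series in $t$. It is algebraically closed. Let $R\subset K$ be its valuation ring and $\mfm$ the maximal ideal. A \emph{lattice} in a $K$-vector space is the $R$-span of a basis. For a lattice $\Lambda$ put $\overline\Lambda=\Lambda/\mfm\Lambda$, and call a vector \emph{primitive} if it lies in $\Lambda\setminus\mfm\Lambda$. For a $K$-subspace $U$, the intersection $\Lambda_U=\Lambda\cap U$ is a direct summand of $\Lambda$. We call $\overline{\Lambda_U}\subset\overline\Lambda$ the \emph{reduction} of $U$. A smooth quadric with linear span $\mbP(U)$ has \emph{good reduction} if some equation of it is a unimodular form on $\Lambda_U$.
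\end{nota}

\begin{lem}\label{lem.badquadric}
If a smooth quadric of even dimension does not have good reduction, then it contains two maximal linear subspaces of opposite families with the same reduction.
\end{lem}

\begin{proof}
In a suitable basis $e_1,\dots,e_{2r}$ of $\Lambda_U$ the equation is $\sum c_ix_i^2$ with $c_1=-1$ and $c_2=c^2$, where $c\in\mfm$. Choose an isotropic vector in each of the planes $\langle e_{2i-1},e_{2i}\rangle$ with $i\geq2$. Adjoining $e_2+ce_1$ or $e_2-ce_1$ to these vectors gives the two subspaces.
\end{proof}

For a complex variety $M\subset\mbP(W)$, we call a lattice in $W_K=W\otimes K$ \emph{standard} if it is the image of $W\otimes R$ under a $K$-linear automorphism preserving $M_K$.

\begin{prop}\label{prop.lattice}
Let $M\subset\mbP(W)$ be $\mbP^i\sqcup\mbP^j$, $\mbP^1\times\mbP^j$, $\Gr(2,5)$ or $\mbS_5$. If all distinguished quadrics of $M_K$ have good reduction for a lattice $\Lambda\subset W_K$, then $\Lambda$ is standard.
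\end{prop}

\begin{proof}
We use induction on the type $\nu$. The two isotropic lines of a unimodular binary form have different reductions. So for $\nu=0$ the reductions of the two components are disjoint, and $\Lambda$ is the direct sum of its intersections with their cones.

Let $\nu\geq2$. Choose a primitive vector $w\in\widehat M_K$, write $\Lambda\cap T_w\widehat M_K=Rw\oplus B$, and apply Lemma \ref{lem.classical}(2) to $B_K=B\otimes_RK$. A distinguished quadric through $[w]$ has span $U=Kw\oplus B'_K\oplus Kc$ and equation $x_0x_\infty-q(u)$, where $B'$ is a direct summand of $B$. The orthogonal complement of $w$ in $\Lambda_U$ is $Rw\oplus B'$. The vector $w$ is primitive and isotropic. So if $\lambda(x_0x_\infty-q)$ is unimodular on $\Lambda_U$, then $\lambda q$ is unimodular on $B'$. By induction $B$ is standard for $M_w$.

Thus $B=B_\C\otimes R$, where $M_w$ is defined over $\C$ in $\mbP(B_\C)$. The quadrics containing $M_w$ give a complex form $N_\C$ of $N$. After a $K$-linear automorphism preserving $M_K$, we may assume that $W=\C w\oplus B_\C\oplus N_\C$. We show that $\Lambda$ equals $\Lambda':=W\otimes R$.

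Take a distinguished quadric through $[w]$ which is defined over $\C$, and take $q$ and $c$ over $\C$. Then the above $\lambda$ is a unit. Hence $\Lambda_U$ is the orthogonal sum of $B'$ and a unimodular lattice in $Kw\oplus Kc$ in which $w$ is primitive. The latter lattice must be $Rw\oplus Rc$, so $\Lambda_U=\Lambda'_U$. These quadrics cover $M$. Therefore $\Lambda'\subset\Lambda$, and the kernel of the induced map $r:W\to\overline\Lambda$ meets $\widehat M$ only in zero.

Suppose that $\ker r\neq0$. By Lemma \ref{lem.classical}(4) it meets the span $U_\C$ of some complex distinguished quadric, with equation $\varphi$. Put $U=U_\C\otimes K$, and let $\lambda\varphi$ be unimodular on $\Lambda_U$. Since $\Lambda'_U\subsetneq\Lambda_U$, a comparison of discriminants gives $\lambda\in\mfm$. Thus $r(U_\C)$ is isotropic in $\overline{\Lambda_U}$, and
\[
\dim(U_\C\cap\ker r)\geq(\nu+2)/2\geq2.
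\]
So $\ker r$ contains a point of the quadric, a contradiction. Hence $r$ is bijective and $\Lambda'=\Lambda$.
\end{proof}

\subsection{A quadratic form on splitting types}

\begin{nota}
For $u,v\in\mbR^n$ put
\[
\deg u=\frac1\iota\sum_iu_i,\qquad \langle u,v\rangle=\sum_iu_iv_i-\delta\deg u\deg v,\qquad\|u\|^2=\langle u,u\rangle .
\]
Let $\Gamma=\{u\in\mbZ^n\mid\deg u\in\mbZ\}$.
\end{nota}

By \eqref{eqn.table} we have $\iota\geq2\delta$ and $2\iota^2\geq3\delta n$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn.definite}
\|u\|^2\geq\Big(\frac{\iota^2}{n}-\delta\Big)(\deg u)^2\geq\frac\delta2(\deg u)^2 .
\end{equation}
It follows that the form is positive definite.

\begin{lem}\label{lem.short}
If $u\in\Gamma$ and $\deg u\neq0$, then $\|u\|^2\geq\iota-\delta$. In case of equality, $|u_i|\leq1$ for all $i$.
\end{lem}

\begin{proof}
Put $d=|\deg u|$. Then $\sum u_i^2\geq\sum|u_i|\geq\iota d$, which settles the case $d=1$. For $d\geq2$ it gives
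\[
\|u\|^2-(\iota-\delta)\geq(d-1)\big(\iota-\delta(d+1)\big).
\]
If the right side is not positive, then \eqref{eqn.definite} gives $\|u\|^2\geq\delta d^2/2\geq\delta d\geq\iota-\delta$. Equality throughout would require both $2\iota^2=3\delta n$ and $\iota=3\delta$, which does not happen in \eqref{eqn.table}.
\end{proof}

\begin{lem}\label{lem.ball}
Let $e\geq2$ be an integer, and let $a\in\Gamma$ satisfy $\deg a=1$ and $0\leq a_i\leq e$. Put $\Theta(u)=\|u\|^2-\frac2e\langle a,u\rangle$. Then $\Theta\geq0$ on $\Gamma$. If $u\in\Gamma$ and $\Theta(u)=0$, then $\deg u=0$, or else $e=2$ and $\deg u=1$.

Suppose that $e=2$, that $u,u'\in\Gamma$ are zeros of $\Theta$, and that $u-u'$ has an entry at least two. Then $\deg(u-u')=1$.
\end{lem}

\begin{proof}
Put $d=\deg u$ and $\tau_i=2a_i/e\in[0,2]$. Then
\[
\Theta(u)=\sum_iu_i(u_i-\tau_i)-\delta d(d-2/e).
\]
Since $u_i$ is an integer, $u_i(u_i+1-\tau_i)\geq0$ and $(u_i-1)(u_i-\tau_i)\geq0$. Summing over $i$ gives
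\[
\Theta(u)\geq|d|\big(\iota-\delta(|d|+2/e)\big)\ \text{ if }d\leq0,\qquad
\Theta(u)\geq(d-2/e)(\iota-\delta d)\ \text{ if }d\geq1 .
\]
Put $\rho=\iota/\delta-1/e\geq3/2$. These bounds prove the first two assertions when $|d-1/e|<\rho$. Otherwise we use \eqref{eqn.definite} and $\|a/e\|^2\leq\delta\rho/e$ to get
\[
\Theta(u)=\|u-a/e\|^2-\|a/e\|^2\geq\delta\rho(\rho/2-1/e)>0 .
\]

Now let $e=2$. By the equality cases above, a zero of degree zero has $u_i\in\{0,a_i-1\}$, and a zero of degree one has $u_i\in\{1,a_i\}$. As $a_i\in\{0,1,2\}$, the inequality $u_i-u'_i\geq2$ is possible only when $\deg u=1$ and $\deg u'=0$.
\end{proof}

\section{Rational curves on the central fiber}\label{sec.curves}

In this section nothing is assumed beyond Setting \ref{set.main}.

\subsection{Basic properties of the family}

The manifold $X_0$ is diffeomorphic to $S$, and \eqref{eqn.ch2} holds on it. By semicontinuity $-K_{X_0}$ is big, so $X_0$ is Moishezon. Hence the Hodge decomposition holds on $X_0$ \cite{DGMS75}, and semicontinuity shows that its Hodge numbers are those of $S$. In particular $\operatorname{Pic}(X_0)=\mbZ h$, and $X_0$ has no nonzero holomorphic form of positive degree.

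\begin{lem}\label{lem.bimero}
There is a bimeromorphic map $\Phi:S\times\Delta\dashrightarrow\mcX$ over $\Delta$ which is biholomorphic over $\Delta\setminus\{0\}$.
\end{lem}

\begin{proof}
A basis of the free sheaf $\pi_*K_{\mcX/\Delta}^{-1}$ defines a meromorphic map $\mcX\dashrightarrow\mbP^N\times\Delta$ which embeds each $X_t$, $t\neq0$, anticanonically. The closure of the image is flat over $\Delta$. It defines a $K$-point of the orbit of $[S]$ in the Hilbert scheme, and this point lifts to $\operatorname{PGL}_{N+1}(K)$.
\end{proof}

Through $\Phi$, a $K$-morphism $\mbP^d_K\to S_K$ gives a meromorphic map $\mbP^d\times\Delta\dashrightarrow\mcX$, and a section of $\pi$ gives a $K$-point of $S$.

The \emph{type} of a nonconstant map $f:\mbP^1\to X_0$ is the nonincreasing vector $a\in\Gamma$ with $f^*TX_0\cong\bigoplus\mcO(a_i)$. The degree of $f$ is $\deg a$, and $a_1\geq2$. The map is \emph{free} if $a_n\geq0$.

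By \cite{Art70}, $X_0$ is an algebraic space. So $\Hom(\mbP^1,X_0)$ is an algebraic space locally of finite type, with countably many components, and the deformation theory of free curves in \cite[II.3]{Kol96} applies unchanged. In particular, a general deformation of a free curve avoids a given subset of codimension two. Outside a countable union of proper analytic subsets, a point $x\in X_0$ has the following two properties: all rational curves through $x$ are free, and all irreducible curves through $x$ have positive degree. The second property holds because $-K_{X_0}$ is big. A \emph{very general} point is always assumed to have both.

Every point $x\in X_0$ lies on a rational curve. Indeed, choose a section through $x$ and a line of $S_K$ through that section. A resolution of the resulting map $\mbP^1\times\Delta\dashrightarrow\mcX$ has as central fiber a tree of rational curves of total degree one, whose image contains $x$. Thus free rational curves exist.

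\subsection{An inequality for ruled surfaces}

\begin{cons}\label{cons.filtration}
Let $\Sigma$ be obtained by point blow-ups from a geometrically ruled surface over a smooth projective curve, and let $f:\Sigma\to X_0$ be holomorphic. Denote by $F$ the class of a fiber, and by $E_j$ the total transforms of the exceptional divisors. Let $C_0$ be the total transform of a section, and put $\epsilon=C_0^2$.

Let $b$ be the splitting type of $f^*TX_0$ on a general fiber, in nonincreasing order. Split the bundle on the generic fiber and saturate the partial sums. This gives a filtration by saturated subsheaves
\[
0=\mcE_0\subset\mcE_1\subset\dots\subset\mcE_n=f^*TX_0,\qquad\mcE_i/\mcE_{i-1}=A_i\otimes I_i ,
\]
where $A_i$ is a line bundle with $A_i\cdot F=b_i$, and $I_i$ is an ideal of finite colength. For a divisor $C$ put $A\cdot C=(A_i\cdot C)_i$. This is an element of $\Gamma$ of degree $f^*h\cdot C$. We write numerically
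\[
A\equiv b\,C_0+c\,F-\sum_ju_jE_j,\qquad u_j=A\cdot E_j\in\Gamma .
\]
\end{cons}

\begin{lem}\label{lem.surface}
In Construction \ref{cons.filtration} the following hold.
\begin{enumerate}
\item We have
\begin{equation}\label{eqn.main}
\sum_j\|u_j\|^2\leq\epsilon\|b\|^2+2\langle b,c\rangle .
\end{equation}
\item If equality holds in \eqref{eqn.main}, then all $\mcE_i$ are subbundles. In that case $A\cdot C$ has an entry at least two for each smooth rational curve $C\subset\Sigma$ on which $f$ is not constant.
\item If $f$ is constant on a smooth curve $C$, then all partial sums of $A\cdot C$ are nonpositive, and $\langle b,A\cdot C\rangle\leq0$.
\item If $C$ is a smooth rational curve and $f|_C$ has type $a$, then $\langle b,A\cdot C\rangle\leq\langle b,a\rangle$. In case of equality, $\deg\mcE_i|_C=a_1+\dots+a_i$ whenever $b_i>b_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn.ch2} we have $\sum A_i=\iota f^*h$ and
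\[
2\sum_i\operatorname{length}(\mcO_\Sigma/I_i)=\sum_iA_i^2-\delta(f^*h)^2=\epsilon\|b\|^2+2\langle b,c\rangle-\sum_j\|u_j\|^2 .
\]
This proves (1) and the first part of (2). The second part follows because $df$ is a nonzero map $\mcO_C(2)\to f^*TX_0|_C$.

As $\mcE_i$ is saturated, the map $\det\mcE_i\to\bigwedge^if^*TX_0$ does not vanish along any curve. So the partial sums of $A\cdot C$ are at most $0$ in (3), and at most those of $a$ in (4), with equality for the total sum. Summation by parts completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.plane}]
We may take the centers of the resolution away from $\ell$. Blow up in addition a point of $\ell$ at which $f$ is an immersion, and let $E_0$ be its exceptional curve. We obtain a surface $\Sigma$ as in Construction \ref{cons.filtration}, ruled by the lines through that point. Here $\epsilon=1$, $c=A\cdot E_0$, and the $E_j$ with $j\geq 1$ come from the resolution.

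A small deformation of a standard line is standard. So $b=(2,1^p,0^{n-p-1})$ and $\|b\|^2=\iota+2-\delta$. Near $E_0$, the sheaf $\mcE_1$ is the relative tangent bundle of the ruling, so $c_1=-1$. Since $f$ is constant on $E_0$, Lemma \ref{lem.surface}(3) gives
\[
\langle b,c\rangle=c_1+(c_1+\dots+c_{p+1})\leq-1 .
\]
Hence the right side of \eqref{eqn.main} is at most $\iota-\delta$.

Suppose that $\deg u_j\neq0$ for some $j$. By Lemma \ref{lem.short}, equality holds in \eqref{eqn.main}, all other $u_{j'}$ vanish, and all entries of $u_j$ are at most one. The strict transform $C$ of the $j$-th exceptional curve then has $A\cdot C=u_j$. Its degree is nonzero, so $f$ is not constant on it. This contradicts Lemma \ref{lem.surface}(2). Thus $f^*h\cdot E_j=0$ for all $j$, and the $E_j$ span the classes of the exceptional curves.
\end{proof}

\subsection{Existence of standard lines}

Theorem \ref{thm.lines} follows from the next two propositions.

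\begin{prop}\label{prop.degreeone}
A free map $\mbP^1\to X_0$ whose type has the least norm among all free maps has degree one.
\end{prop}

\begin{proof}
Let $f_0$ be such a map. Its degree $d$ is positive, and we suppose that $d\geq2$. The norm of the type does not increase under small deformations, so we may assume that $f_0$ passes through a very general point.

\medskip
\emph{Step 1. A family of curves with two base points.}
The space of maps from $\mbP^1$ to the fibers of $\pi$ is smooth over $\Delta$ at $f_0$, of relative dimension $n+\iota d$. The maps of degree $d$ onto lines of $S$ form a family of the smaller dimension $n+\iota+2d-2$. So $f_0$ extends to a holomorphic family $\gamma_t:\mbP^1\to X_t$ such that the image of the corresponding $K$-curve $u\mapsto[\widehat\gamma(u)]$ is not a line.

By Lemma \ref{lem.root} there is a root vector $\xi\in\mathfrak g\otimes K$ which kills $\widehat\gamma(0)$ and $\widehat\gamma(\infty)$, but does not kill $\widehat\gamma$ identically. For $s\in\C$ and $t\neq0$ put
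\[
\gamma_{s,t}=\exp(s\xi)\circ\gamma_t=[\widehat\gamma+s\,\xi\widehat\gamma].
\]
For fixed $t\neq0$ these maps have no limit in $\Hom(\mbP^1,X_t)$ as $s\to\infty$, since $[\xi\widehat\gamma]$ has degree less than $d$.

The closure of the family of graphs of the $\gamma_{s,t}$ is analytic and proper over $\mbP^1\times\Delta$. By flattening \cite{Hir75}, it defines a holomorphic map from an iterated blow-up of $\mbP^1\times\Delta$, with centers over $t=0$, to the Douady space of $\mbP^1\times\mcX$. The central fiber of this blow-up is connected. Its point on $s=0$ is sent to $[f_0]$, and its point on $s=\infty$ is sent outside the open subset $\Hom(\mbP^1,\mcX)$. Hence some component of the central fiber is mapped onto a curve through $[f_0]$.

After a base change, this component is given by a coordinate $s'$ with $s=s_0(t)+t^rs'$, where $s_0\in K$ and $r\in\mbZ$. Translate $s'$ so that $s'=0$ is a general point of the component. Then replace $\gamma$ by $\exp(s_0\xi)\gamma$, $\xi$ by $t^r\xi$, and $s$ by $s'$. Now $\gamma_{s,t}(u)$ is holomorphic for all $u\in\mbP^1$ and all $(s,t)$ near $(0,0)$. Its restriction to $t=0$ extends to a meromorphic map
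\[
f:\mbP^1\times\mbP^1\dashrightarrow X_0,\qquad(u,s)\mapsto f(u,s),
\]
which depends on $s$ and whose image contains that of $f_0$. The map $f(\cdot,0)$ is a general member of an irreducible family containing $f_0$. So it is free, and its type $a$ again has the least norm.

\medskip
\emph{Step 2. Passage to a Hirzebruch surface.}
For $t\neq0$, the expression $\gamma_{s,t}(u)$ is a holomorphic function of $(u,v)=(u,su)$ near the origin, because $\xi\widehat\gamma(0)=0$. Thus in local coordinates on $\mcX$ its Taylor series involves only monomials $s^iu^j$ with $i\leq j$. By continuity the same is true of $f$. The Cauchy estimates then show that $f$ is holomorphic in $(u,v)$ near the origin. In the same way it is holomorphic near the origin in the coordinates $(1/u,s/u)=(1/u,v/u^2)$.

These are the two standard charts of the total space of $\mcO(2)$. So $f$ is a meromorphic map from the Hirzebruch surface $\mathbb F_2$, holomorphic near a section $C_0$ with $C_0^2=2$, and $f|_{C_0}$ has type $a$. A very general fiber is mapped nontrivially and passes through very general points. Its type $b$ is therefore that of a free map, and $\|b\|\geq\|a\|$.

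\medskip
\emph{Step 3. The contradiction.}
Resolve $f$ away from $C_0$ and apply Lemma \ref{lem.surface}. As $A\cdot C_0=2b+c$, we get
\[
\sum_j\|u_j\|^2\leq2\langle b,A\cdot C_0\rangle-2\|b\|^2\leq2\langle b,a\rangle-2\|b\|^2\leq0 .
\]
So equality holds throughout, $b=a$, and all $u_j$ vanish. In particular the $\mcE_i$ are subbundles, and those with $a_i>a_{i+1}$ restrict on $C_0$ to the Harder--Narasimhan filtration.

For an entry $\beta\geq0$ of $a$, let $\mathcal G$ be the subquotient of the filtration formed by the indices with $a_i=\beta$. Then $\mathcal G|_{C_0}$ is a sum of copies of $\mcO(\beta)$. The bundle $\mathcal G(-\beta C_0)$ is an iterated extension of line bundles pulled back from the base of the ruling. It is therefore itself a pullback, since the first direct image of $\mcO_\Sigma$ vanishes. Restriction to $C_0$ shows that it is the pullback of a sum of copies of $\mcO(-\beta)$.

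Let $C_\infty$ be the strict transform of the negative section. It is disjoint from $C_0$, so $f^*TX_0|_{C_\infty}$ is an iterated extension of the line bundles $\mcO(-a_i)$. This bundle has negative degree, so $f|_{C_\infty}$ is not constant. But it receives no nonzero map from $\mcO(2)$, a contradiction.
\end{proof}

\begin{prop}\label{prop.standard}
A general deformation of a free map of degree one is a standard line.
\end{prop}

\begin{proof}
Let $f_0$ be a very general deformation, of type $a$, and put $e=a_1$. Suppose that $e\geq3$, or that $a_1=a_2=2$. Choose $p_1,\dots,p_e\in\mbP^1$ whose images are distinct and very general. Evaluation at these points has constant rank near $f_0$, and its fiber through $f_0$ has dimension $h^0(f_0^*TX_0(-e))$. This exceeds the dimension of the group of automorphisms of $\mbP^1$ fixing the $p_l$. As $f_0$ is birational onto its image, the fiber contains an algebraic curve through $f_0$ along which the image varies.

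Let $D$ be the smooth projective model of this curve. We obtain a generically finite meromorphic map $D\times\mbP^1\dashrightarrow X_0$. Resolve it to $f:\Sigma\to X_0$ and use Construction \ref{cons.filtration}, with $\epsilon=0$, $b=a$ and $c=A\cdot C_0$. Here $\deg c>0$, because $C_0$ is represented by a curve whose image is a curve through a very general point.

The strict transform $\sigma_l$ of $D\times\{p_l\}$ is contracted by $f$. Its class is $C_0-\sum_{j\in J_l}E_j$, where the sets $J_l$ are disjoint. By Lemma \ref{lem.surface}(3),
\[
\deg c=\sum_{j\in J_l}\deg u_j,\qquad\langle a,c\rangle\leq\sum_{j\in J_l}\langle a,u_j\rangle .
\]
Put $J=\bigcup J_l$. Averaging over $l$ and using \eqref{eqn.main}, we obtain
\[
\sum_{j\in J}\Theta(u_j)+\sum_{j\notin J}\|u_j\|^2\leq0 ,
\]
with $\Theta$ as in Lemma \ref{lem.ball}. By that lemma every term vanishes, and equality holds in \eqref{eqn.main}. If $e\geq3$, then all $u_j$ have degree zero, which contradicts $\deg c>0$.

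So $e=2$. The set of zeros of $\Theta$ contains $0$ and is stable under $u\mapsto a-u$. Let $C$ be a component of a fiber of $\Sigma\to D$. We claim that $A\cdot C$ is a difference of two zeros of $\Theta$. Indeed, the centers indexed by $J_l$ over a given point of $D$ form a chain along the section $\sigma_l$, which is transverse to the fiber, and all other centers have $u_j=0$. Hence $A\cdot C$ has the form $u-u'$ if $C$ is exceptional, and the form $(a-u)-u'$ if it is not, where each of $u,u'$ is $0$ or some $u_j$ with $j\in J$.

By Lemma \ref{lem.surface}(2) and Lemma \ref{lem.ball}, every component $C$ on which $f$ is not constant has degree one. Thus each fiber has exactly one such component, and it has multiplicity one. Contracting the other components gives a geometrically ruled surface to which $f$ descends. On it, $\sigma_1$ and $\sigma_2$ are disjoint sections, since they have different images. Hence $\sigma_1^2+\sigma_2^2=0$. But both are contracted by a generically finite map, so both have negative self-intersection. This is a contradiction.
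\end{proof}

\section{Rigidity in the absence of null rational curves}\label{sec.rigidity}

Since $S$ contains no null curve, it remains to prove that $X_0\cong S$ under the following assumption, which we keep to the end of the paper.

\begin{assu}\label{assu.null}
In Setting \ref{set.main}, the manifold $X_0$ contains no null rational curve.
\end{assu}

\subsection{Limits of linear subspaces}

\begin{cons}\label{cons.germ}
Let $x\in X_0$ be very general, let $\sigma$ be any section of $\pi$ through $x$, and let $f_0$ be a standard line with $f_0(0)=x$. The bundle $\sigma^*T_{\mcX/\Delta}$ defines a lattice $T$ in the tangent space of $S_K$ at $\sigma$, and $\overline T=T_xX_0$. For $t\neq0$, let $Z_t\subset\mbP(T_{\sigma(t)}X_t)$ be the variety of lines through $\sigma(t)$.

The maps $f:\mbP^1\to X_t$ near $f_0$ with $f(0)=\sigma(t)$ form a manifold which is smooth over $\Delta$ of relative dimension $p+2$. The differential of $f\mapsto f'(0)$ has one-dimensional kernel, tangent to the reparametrizations $u\mapsto u/(1+cu)$. So the image is a germ of submanifold $\mcC\subset\sigma^*T_{\mcX/\Delta}$, smooth over $\Delta$ of relative dimension $p+1$. We can choose maps $f_w$, holomorphic in $w\in\mcC$, with $f_w'(0)=w$. For $t\neq0$ the fiber $\mcC_t$ is open in $\widehat Z_t$.

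Fix a section $\alpha$ of $\mcC$ through $\overline\alpha=f_0'(0)$, and let $\ell_\alpha\subset S_K$ be the corresponding line. Put
\[
B=(T\cap T_\alpha\widehat Z_K)/R\alpha .
\]
This is a lattice in the vector space underlying $Y_K$.
\end{cons}

\begin{prop}\label{prop.linear}
Let $\Pi\subset S_K$ be a linear subspace of dimension $d\geq2$ which contains $\ell_\alpha$, and put $W=T\cap T_\sigma\Pi$. Then $\Pi$ has a linear parametrization which extends to a holomorphic map $g:\mbP^d\times\Delta\to\mcX$. This map sends a constant point $o$ to $\sigma$, and its differential at $o$ is an isomorphism onto $W$. An open set of lines through $o$ is mapped by $g_0$ to the curves $f_w(\mbP^1)$, for $w\in\overline W$ near $\overline\alpha$.
\end{prop}

\begin{proof}
Choose a basis of $W$ beginning with $\alpha$, extend it to a basis of $T$, and take corresponding local coordinates on the fibers, centered along $\sigma$. Parametrize $\Pi$ linearly by $\mbP^d\supset\C^d$, so that the resulting meromorphic map has the expansion
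\[
g_t(w)=w+g^{(2)}(w,t)+\cdots
\]
at $o=0$. The term $g^{(2)}$ is quadratic in $w$ and meromorphic in $t$. Let $\ell\subset\mbP^d$ be the first coordinate axis.

\medskip
\emph{Step 1. Holomorphy near $\ell$.}
Regard $W$ as a subbundle of $\sigma^*T_{\mcX/\Delta}$. The local equations of $\mcC$ vanish on $W$ near $\alpha(t)$ for $t\neq0$. By the identity theorem, the germ of $W$ at $\overline\alpha$ lies in $\mcC$. For $w$ in this germ and $t\neq0$, the maps $f_w(u)$ and $g_t(uw)$ parametrize the same line, with the same first derivative at $0$. Hence
\[
f_w(u)=g_t\Big(\frac{uw}{1+c(w,t)u}\Big)
\]
for some function $c$. Comparing second derivatives, we see that $g^{(2)}(w,t)-c(w,t)w$ is holomorphic at $t=0$. Thus $c$ has at most a pole along $t=0$. If $c_{-i}(w)$ is a coefficient of its polar part, then $c_{-i}(w)w_1$ and $c_{-i}(w)w_2$ are quadratic forms, so $c_{-i}$ is linear.

Let $\lambda$ be the polar part of $c$. After composing $g$ with the projective transformation $w\mapsto w/(1+\lambda(w))$, we may assume that $c$ is holomorphic. Then
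\[
g_t(uw)=f_w\big(u/(1-cu)\big)
\]
is holomorphic for $u\in\mbP^1$ and $(w,t)$ near $(\overline\alpha,0)$. This shows that $g$ is holomorphic near $(\ell\setminus\{o\})\times\{0\}$. It also shows that the homogeneous Taylor polynomial of degree $j$ of $g_t$ at $o$ is bounded by $C^j$ on a fixed open subset of $\C^d$, uniformly in $t$. Such a polynomial is bounded by $C_1^j$ on the unit ball, with $C_1$ independent of $j$ and $t$. So $g$ is holomorphic at $(o,0)$ as well. It remains to prove holomorphy away from $\ell$.

\medskip
\emph{Step 2. The case $d=2$.}
The indeterminacy locus of $g$ is an analytic subset of $\mbP^2\times\{0\}$ disjoint from $\ell$, hence finite. By Proposition \ref{prop.plane} and Assumption \ref{assu.null}, the map $g_0$ is constant on all exceptional curves of a resolution. So $g_0$ is holomorphic on $\mbP^2$.

Around each point of the finite set, choose a small closed ball which $g_0$ maps into a coordinate chart of $\mcX$. For small $t$, the map $g_t$ sends a neighborhood of the boundary sphere into the same chart. By Hartogs' theorem, $g$ extends holomorphically over the ball.

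\medskip
\emph{Step 3. The case $d>2$.}
Let $y\in\mbP^d\setminus\ell$. Each point of the graph of $g$ over $(y,0)$ is a limit along a Puiseux arc $(y(t),t)$. The planes spanned by $\ell$ and $y(t)$ form a family to which Step 2 applies. So the limit is the value at $y$ of the holomorphic extension of $g_0$ to the plane spanned by $\ell$ and $y$. This value does not depend on the arc. Thus the graph maps bijectively onto $\mbP^d\times\Delta$, and $g$ is holomorphic.
\end{proof}

\begin{cor}\label{cor.B}
The lattice $B$ is standard for $Y$.
\end{cor}

\begin{proof}
Suppose not. By Proposition \ref{prop.lattice} and Lemma \ref{lem.badquadric}, some distinguished quadric of $Y_K$ contains maximal linear subspaces of opposite families with the same reduction. They give linear subspaces $\Pi,\Pi'\subset S_K$ of dimension $d=\delta/2+1$ which contain $\ell_\alpha$ and satisfy $\overline W=\overline{W'}$.

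Let $g,g'$ be the maps of Proposition \ref{prop.linear}. Since $(g_0^*h)^d=1$, the map $g_0$ is birational onto its image, and so is $g'_0$. The two images coincide, because each is the Zariski closure of the union of the curves $f_w(\mbP^1)$ with $w\in\overline W$ near $\overline\alpha$. Hence $g_{0*}[\mbP^d]=g'_{0*}[\mbP^d]$. It follows that $\Pi_t$ and $\Pi'_t$ are homologous for $t\neq0$, contrary to Lemma \ref{lem.classes}.
\end{proof}

\begin{cor}\label{cor.irreducible}
The standard lines $f$ with $f(0)=x$ form an irreducible family.
\end{cor}

\begin{proof}
The space of maps of degree one with $f(0)=x$ is smooth, since all such maps are free. So it suffices to connect two standard lines $f_0,f_1$ in this space.

Let $\alpha_0,\alpha_1$ be the corresponding vectors of Construction \ref{cons.germ}. By Lemma \ref{lem.classical}(1), there is a point $[\beta]\in Z_K$, different from both $[\alpha_i]$, which is joined to each of them by a line in $Z_K$. Apply Proposition \ref{prop.linear} to the plane spanned by $\ell_{\alpha_i}$ and $\ell_\beta$. The parametrized lines through $o$ connect $f_i$ to the central member of a holomorphic parametrization $\mbP^1\times\Delta\to\mcX$ of $\ell_\beta$. This parametrization sends $0$ to $\sigma$ and has nowhere vanishing derivative along $\sigma$.

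The two parametrizations of $\ell_\beta$ so obtained differ by $u\mapsto\lambda u/(1+cu)$ with $\lambda,c\in K$. Their first and second derivatives show that $\lambda$ is a unit and that $c\in R$. Hence their central members differ by an automorphism of $\mbP^1$ fixing $0$, and these automorphisms form a connected group.
\end{proof}

\subsection{The variety of tangents to standard lines}

For very general $x$, let $Z'_x\subset\mbP(T_xX_0)$ be the closure of the set of tangent directions of standard lines. By Corollary \ref{cor.irreducible} it is irreducible. The linear spans $D_x$ of the cones over these varieties define a meromorphic distribution, which we regard as a saturated subsheaf $D\subset TX_0$.

We now choose $f_0$ in Construction \ref{cons.germ} so that $[\overline\alpha]$ is a general point of $Z'_x$. By Corollary \ref{cor.B}, we can identify $\mbP(\overline B)$ with the ambient space of $Y$. Let $\II:\Sym^2\overline B\to N$ be the map of Lemma \ref{lem.classical}(2) for $Z$.

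\begin{lem}\label{lem.secondform}
There are a decomposition $D_x=\C\overline\alpha\oplus\overline B\oplus N_0$ and a surjective linear map $\theta:N\to N_0$ such that $Z'_x$ is parametrized near $[\overline\alpha]$ by
\[
z(u)=\overline\alpha+u+\theta\,\II(u,u)+O(|u|^3),\qquad u\in\overline B .
\]
\end{lem}

\begin{proof}
The second fundamental form of $\mcC_t$ at $\alpha(t)$ depends holomorphically on $t$. For $t\neq0$, its components are quadrics vanishing on the variety of lines of $Z_t$ through $[\alpha(t)]$. Since $B$ is standard, its components at $t=0$ vanish on $Y\subset\mbP(\overline B)$. So the second fundamental form of $Z'_x$ factors through $\II$.

At a general point of a projective variety, the first derivatives of a member of the $j$-th fundamental form belong to the $(j-1)$-st fundamental form \cite[\S1]{GH79}. Hence a cubic in the third fundamental form of $Z'_x$ is singular along $Y$. It therefore vanishes on the secant variety of $Y$, which is all of $\mbP(\overline B)$. Thus the third and all higher fundamental forms vanish, and $D_x$ is the second osculating space at $\overline\alpha$.
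\end{proof}

The proof of the next proposition follows the integrability argument of \cite{HM98}.

\begin{prop}\label{prop.span}
We have $D=TX_0$.
\end{prop}

\begin{proof}
We first show that $D$ is integrable. Let $\omega\in\bigwedge^2D_x^*$ be a component of the Frobenius bracket at a very general point $x$. Take an arc $f_s$ of standard lines with $f_s(0)=x$, and put $w(s)=f_s'(0)$. The section $\partial_sf_s$ vanishes at $0$, so it lies in the positive part of $f_s^*TX_0$. The fiber of this positive part at $u$ is the tangent space to the cone of derivatives of nearby standard lines through $f_s(u)$. Hence the surface $(u,s)\mapsto f_s(u)$ is tangent to $D$, and the Frobenius bracket vanishes on $\partial_uf_s\wedge\partial_sf_s$. Dividing by $u$ and letting $u\to0$ gives $\omega(w,w')=0$. Thus $\omega$ vanishes on the tangent lines of $Z'_x$.

Give the three summands in Lemma \ref{lem.secondform} the weights $0,1,2$. Suppose that $\omega\neq0$, and let $\omega_0$ be its nonzero component of lowest weight. Replace $u$ by $\varepsilon u$ in the identity $\omega(z,dz)=0$ and take the lowest order term in $\varepsilon$. We see that the pullback $\omega_1$ of $\omega_0$ under the surjection
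\[
\mathrm{id}\oplus\mathrm{id}\oplus\theta:\ \C\overline\alpha\oplus\overline B\oplus N\longrightarrow D_x
\]
vanishes on the tangent lines of $Z$. By Lemma \ref{lem.classical}(1), two general points of $Z$ lie on a smooth conic $c(s)=c_0+sc_1+s^2c_2$. The identity
\[
0=\omega_1(c,c')=\omega_1(c_0,c_1)+2s\,\omega_1(c_0,c_2)+s^2\omega_1(c_1,c_2)
\]
shows that $\omega_1$ vanishes on the plane of the conic. Hence $\omega_1=0$, a contradiction. So $D$ is integrable.

Suppose that $D$ has corank $r>0$. A general standard line avoids the singular locus of $D$ and lies in a leaf. The Bott connection shows that $TX_0/D$ has degree zero on it. Since $\operatorname{Pic}(X_0)=\mbZ h$, the determinant of $TX_0/D$ is trivial. This gives a nonzero holomorphic $r$-form on $X_0$, which is impossible.
\end{proof}

\begin{cor}\label{cor.limit}
For every section $\sigma$ through a very general point $x\in X_0$, the flat limit $Z_0\subset\mbP(T_xX_0)$ of the varieties $Z_t$ is projectively equivalent to $Z$.
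\end{cor}

\begin{proof}
By Proposition \ref{prop.span}, $\dim N_0=n-p-1=\dim N$, so $\theta$ is bijective. The scheme $Z_0$ contains $Z'_x$. Degenerate $Z_0$ by the one-parameter group with weights $0,1,2$ which expands a neighborhood of $[\overline\alpha]$. By Lemma \ref{lem.secondform}, the flat limit contains a copy of $Z$. It has the Hilbert polynomial of $Z$, so it equals this copy.

The variety $Z$ is linearly normal and $H^1(Z,\mcO_Z)=H^1(Z,TZ)=0$. Hence its orbit under $\operatorname{PGL}_n$ is open in the Hilbert scheme. Therefore $Z_0$ lies in this orbit.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $H\subset\operatorname{GL}_n$ be the stabilizer of $\widehat Z$. Its Lie algebra $\mathfrak h$ is a Levi subalgebra of the Lie algebra of $P$, so $H$ is reductive. Hence $\operatorname{GL}_n/H$ is affine, and it embeds as a closed orbit in a representation of $\operatorname{GL}_n$.

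The cones of tangents to lines define a holomorphic section, over $\mcX\setminus X_0$, of the vector bundle associated with $T_{\mcX/\Delta}$ and this representation. The section is meromorphic along $X_0$ by Lemma \ref{lem.bimero}. By Corollary \ref{cor.limit}, it is bounded along every section of $\pi$ through a very general point of $X_0$. So it has no pole and extends holomorphically to $\mcX$, with values in the closed orbit. Thus the $H$-structures on the fibers $X_t$ extend to an $H$-structure on all of $X_0$.

The sheaf $\pi_*T_{\mcX/\Delta}$ is free of rank $\dim\mathfrak g$, and its fiber at $0$ injects into $H^0(X_0,TX_0)$. By continuity, the vector fields in the image preserve the $H$-structure. The prolongations of $\mathfrak h$ satisfy $\dim\mathfrak h^{(1)}=n$ and $\mathfrak h^{(2)}=0$, see \cite[Theorem 5.2]{Yam93}. If a vector field preserves the structure and vanishes to order exactly $j+1$ at a point, its leading term lies in $\mathfrak h^{(j)}$. Hence those which vanish at a given point form a space of dimension at most
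\[
\dim\mathfrak h+n=\dim\mathfrak g-n .
\]
It follows that $TX_0$ is globally generated, so $X_0$ is homogeneous.

For large $m$, the map defined by $|-mK_{X_0}|$ is equivariant and generically finite, hence finite. Thus $X_0$ is a homogeneous Fano manifold, that is, a rational homogeneous space. By Bott's theorem \cite{Bot57}, $H^1(X_0,TX_0)=0$. Therefore $X_0\cong X_t\cong S$ for small $t\neq0$.
\end{proof}

\end{document}
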